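# Nonperturbative Bounds on the Parameter γ of Massive Brans-Dicke Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameter $\gamma$ of Brans-Dicke (BD) gravity is known for any scalar mass when gravity is weak, and for any field strength when the scalar is massless. We lift both restrictions together for static spherical stars with $0\le 3p\le\rho$. The exact exterior value of $(1-\gamma)/(1+\gamma)$ is shown to follow a Yukawa law in proper distance, up to a factor between 1 and an explicit bound fixed by $\omega$ and by the redshift and pressure of the star. For the Sun this factor is below $1+10^{-4}$ for every mass, every distance and every $\omega>-3/2$. Similar bounds hold for general couplings and single-well potentials, and they give solar system constraints that do not rely on linearizing the potential.

---

Scalar-tensor (ST) theories replace Newton's constant by a dynamical field $\Phi$. In units $G=c=1$ their action is [1]

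$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(F(\Phi)R-Z(\Phi)g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi-2U(\Phi)\Big)+S_m[\psi_m;g_{\mu\nu}].\tag{1}$$

We absorb the asymptotic value of $F$ in $G$, so that $F(\Phi_0)=1$. The strength of the scalar force is measured by

$$\alpha(\Phi)=\frac{F'^2}{2ZF+3F'^2}.\tag{2}$$

Such a force can escape detection because $\alpha$ is small, because its range is short, or because nonlinear effects reduce the scalar charge of the source, as in chameleon models [2]. A linearized calculation cannot decide whether the last of these occurs.

The simplest case with a finite range is the massive BD theory [3,4],

$$F=\Phi,\qquad Z=\frac\omega\Phi,\qquad U=\tfrac12m^2(\Phi-1)^2,\tag{3}$$

for which $\alpha=1/(2\omega+3)$ and the inverse range is $\bar m=\sqrt{2\alpha}\,m$. The value $\omega=0$ corresponds to $R+R^2$ gravity.

Existing analytic results for $\gamma$ cover two regimes:

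* **Weak field, any mass.** For a point source the linearized equations give [4] (see also [5])
$$\frac{1-\gamma}{1+\gamma}=\frac{e^{-\bar mr}}{2\omega+3}.\tag{4}$$
Perivolaropoulos [4] used this relation to constrain $(\omega,m)$ and asked for its generalization to arbitrary $F$, $Z$ and $U$. Later work treated general potentials [6,7], extended sources [8], the relation of $\gamma$ to light propagation [9–11] and the post-Newtonian equations of motion [12]. All of it expands around flat space and $\Phi_0$.

* **Any field strength, no potential.** Nguyen and Chauvineau [13] (see also [14]) found an exact result for static spherical stars, which can be written as
$$\frac{1-\gamma}{1+\gamma}=\frac1{2\omega+3}\,\frac{1-\Theta}{1+\Theta}.\tag{5}$$
Here $\Theta$ is the pressure-to-energy ratio defined in equation (8). The derivation uses the closed-form Brans exterior, which has no known counterpart for $m\ne0$. Compact stars with a massive scalar have instead been studied numerically, for example in [15].

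In this work we treat any mass and any field strength together. The main result, equation (28), contains (4) and (5) as limits and holds for the full nonlinear equations. Equation (26) is its counterpart for general $F$, $Z$ and $U$. No exterior solution is needed, because the field equations force one geometric function to be monotonic, and this controls the scalar propagator on the unknown metric.

Let $y=\frac12\ln F$, and define the canonical field $\varphi$ by $dy=\sqrt\alpha\,d\varphi$ and $\varphi(\Phi_0)=0$. The gravitational Lagrangian of the Einstein metric $g^*=Fg$ is $R^*-2(\partial\varphi)^2-4V$, with $V=U/2F^2$ [1]. We write

$$ds_*^2=-e^{-2w(\ell)}dt^2+d\ell^2+r(\ell)^2d\Omega^2,\tag{6}$$

where $\ell$ is the proper distance from the center in this metric. A dot will denote $d/d\ell$. Our assumptions are the following.

* **Theory.** On the values taken by the field, including $\Phi_0$, the functions $F,Z,U$ are smooth, $F>0$, $F'\neq0$ and $2ZF+3F'^2>0$. The potential is a single well or vanishes: $V(0)=0$ and $\varphi V_\varphi\ge0$. The theory (3) satisfies this for all $\omega>-3/2$, $m\ge0$ and $\Phi>0$, since there $V=\frac14m^2(1-e^{-2y})^2$.

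* **Star.** The source is a perfect fluid of finite radius, with bounded, piecewise continuous density, $0\le3p\le\rho$ and $\rho-3p\not\equiv0$. The center is regular, there is no horizon, and $\dot r>0$. At infinity $r\to\infty$, $w\to0$, $\varphi\to0$, and $r(1-\dot r^2)/2$ tends to a finite mass $M$.

No equation of state is assumed, and no quantity is assumed small.

The physical metric has $g_{00}=-e^{-2(w+y)}$. We define the exact parameter $\gamma$, and an equivalent quantity $q$, by

$$\gamma=\frac{w-y}{w+y},\qquad q\equiv\frac{1-\gamma}{1+\gamma}=\frac yw .\tag{7}$$

This definition does not depend on the radial coordinate. In a weak field $h_{00}=2(w+y)$ and $h_{ij}=2(w-y)\delta_{ij}$, so it reduces to the ratio used in [4].

Let $A=r^2e^{-w}$, $\rho_*=\rho/F^2$, $p_*=p/F^2$ and $j=4\pi A(\rho_*-3p_*)\ge0$. The star enters the results through

$$E=4\pi\!\int\! A\rho_*\,d\ell,\qquad P=4\pi\!\int\! Ap_*\,d\ell,\qquad \Theta=\frac{3P}E,\tag{8}$$

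$$\Sigma=\int j\,d\ell=E-3P,\qquad f(\mu)=\frac1\Sigma\int\frac{\sinh\mu\ell}{\mu\ell}\,j\,d\ell\ \ge1,\tag{9}$$

and through its largest redshift $z$, given by $1+z=\max e^{w+y}$. All of these refer to the exact solution. The quantities $E$ and $P$ equal the integrals of $\sqrt{-g}\,\rho$ and $\sqrt{-g}\,p$ used in [13], and $f$ is the usual Yukawa form factor written in proper distance.

To write the field equations we set

$$s=\dot r,\qquad v=-r\dot w,\qquad K=-A\dot w,\qquad Q=-A\dot\varphi .$$

The total energy density and radial pressure are given by $8\pi\epsilon=8\pi\rho_*+\dot\varphi^2+2V$ and $8\pi p_r=8\pi p_*+\dot\varphi^2-2V$. The Einstein equations, their conservation law and the scalar equation are

$$\frac{d}{d\ell}\big[r(1-s^2)\big]=8\pi r^2\epsilon\,s,\tag{10}$$

$$2sv=1-s^2+8\pi r^2p_r,\tag{11}$$

$$\dot K=A\big[4\pi(\rho_*+3p_*)-2V\big],\tag{12}$$

$$r\dot p_r=-(\epsilon+p_r)v-\frac{s\dot\varphi^2}{2\pi},\tag{13}$$

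$$\dot Q=\sqrt\alpha\,j-AV_\varphi .\tag{14}$$

We shall repeatedly use the maximum principle for the operator

$$L_\mu h=-\frac d{d\ell}(A\dot h)+\mu^2Ah,$$

where $\mu^2\ge0$ may depend on $\ell$. Suppose that $L_\mu h\ge0$ for $\ell>\ell_1$ and that $h\to0$ at infinity. Suppose also that either $h(\ell_1)\ge0$, or $\ell_1=0$ and $h$ is regular there. Then $h\ge0$. Indeed, on a maximal interval where $h<0$, the flux $A\dot h$ starts from a nonpositive value and cannot increase, so $h$ could never return to zero. Applied to (14) with $\mu^2=V_\varphi/\varphi$, this gives $\varphi\ge0$.

From now on $\alpha_\pm$ and $\mu_\pm$ denote any nonnegative constants such that

$$\alpha_-\le\alpha\le\alpha_+,\qquad \mu_-^2\le\frac{V_\varphi}{\varphi}\le\mu_+^2\qquad\text{for }0<\varphi\le\max\varphi .\tag{15}$$

We first show that $p_r\ge0$, although the potential contributes to it with a negative sign. The argument uses the conservation law, in the spirit of Bekenstein's no-hair theorem [16].

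Outside the star $Q$ is nonincreasing. It is also nonnegative, since otherwise $\varphi$ would increase forever. Hence $\dot\varphi=O(r^{-2})$ and $V$ is nonincreasing there. By (10), $\int r^2V\,dr$ converges, so $r^3V\to0$ and therefore $r^3p_r\to0$. Equation (10) also gives $s\le1$ and $M>0$. Equation (11) then shows that $K\to M$, so $v>0$ at large $\ell$.

Let $(\ell_0,\infty)$ be the largest interval of this form on which $v>0$. Since $\epsilon+p_r\ge0$, equation (13) shows that $p_r$ is nonincreasing on it, and hence nonnegative. Suppose that $\ell_0>0$. Then $v(\ell_0)=0$, and (11) forces $s=1$ and $p_r=0$ at $\ell_0$. The first equality means, by (10), that there is no matter inside $\ell_0$. The second gives $p_r\equiv0$ outside $\ell_0$, so by (13) there is no matter there either. This is a contradiction. Thus $\ell_0=0$, and everywhere

$$p_r\ge0,\qquad v\ge\frac{1-s^2}{2s}\ge1-s\ge0 .\tag{16}$$

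Next consider $D=re^{-w}(2-2s-v)=2re^{-w}(1-s)-K$. We have $\frac{d}{d\ell}(re^{-w})=e^{-w}(s+v)$, and (10) gives $2r\dot s=1-s^2-8\pi r^2\epsilon$. Together with (12), these yield

$$\dot D=e^{-w}(1-s)(2v+s-1)+j+A(\dot\varphi^2+4V).\tag{17}$$

Every term on the right is nonnegative and $D(0)=0$. Therefore

$$2s+v\le2 .\tag{18}$$

This is the inequality behind the bound $2M/r\le8/9$ of Andréasson [17], in the form given by Karageorgis and Stalker [18]. Equation (16) is what makes it available in the presence of a potential.

The identity (17) has two further consequences. First, (16) gives $K\ge D$, so (17) and (14) give

$$K\ge\int_0^\ell j\,d\ell\ge \frac{Q}{\sqrt{\alpha_+}} .$$

Dividing by $A$ and integrating from $\ell$ to infinity, we get $\varphi\le\sqrt{\alpha_+}\,w$. Hence $0\le q\le\alpha_+$ everywhere. For constant $\omega$ this reads

$$\frac{1+\omega}{2+\omega}\le\gamma\le1,\qquad 1\le\Phi\le\Phi_1\equiv(1+z)^{1/(\omega+2)} .\tag{19}$$

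The field range in (15) is therefore bounded in advance by the redshift.

Second, let $\Upsilon=2\int_0^\infty AV\,d\ell\ge0$. Equation (12) gives $M=E+3P-\Upsilon$. Since $D\to M$ at infinity, (17) gives $M\ge E-3P+2\Upsilon$. Eliminating $\Upsilon$, and using (12) once more, we find outside the star

$$E+P\le M\le K\le E+3P .\tag{20}$$

We now introduce the massless Green function $H$ and three functions built from it:

$$H=\int_\ell^\infty\frac{d\ell}A,\qquad b=\frac1H,\qquad\lambda=AH,\qquad\Pi=AH^2 .$$

By (16), $\frac{d}{d\ell}(e^w/r)=-(s+v)/A\le-1/A$. Integrating to infinity gives $H\le e^w/r$, that is, $\lambda\le r$. Combining this with (18), we obtain the monotonicity on which the rest of the argument depends:

$$\frac{\dot\Pi}\Pi=\frac{2s+v}r-\frac2\lambda\le0 .\tag{21}$$

The limiting values are $\Pi(0)=e^{w(0)}\le1+z$ and $\Pi(\infty)=1$. Since $\dot b=1/\Pi$, $b(0)=0$, $\lambda=\Pi b$ and $s\le1$, it follows that

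$$1\le\Pi\le1+z,\qquad\frac\ell{1+z}\le b\le\lambda\le r\le\ell .\tag{22}$$

These facts bound the Green function of $L_\mu$ for any constant $\mu>0$. The standard substitution $h=HT$ turns $L_\mu h=0$ into $\frac d{d\ell}(\Pi\dot T)=\mu^2\Pi T$. The function $Y=-\Pi\dot T/T$ then obeys

$$\dot Y=\frac{Y^2}\Pi-\mu^2\Pi .$$

Because $\Pi\ge1$ and $\dot\Pi\le0$, the functions $\mu$ and $\mu\Pi$ are a lower and an upper barrier when this equation is integrated inward. Start with $Y=\mu$ at a large radius, and send that radius to infinity along a subsequence. The limit is a solution on $(0,\infty)$ with $\mu\le Y\le\mu\Pi$. It defines a positive decaying solution $h_\mu=HT$.

The upper bound on $Y$ gives both $\dot T\ge-\mu T$ and $\frac d{d\ell}(YT)=-\mu^2\Pi T\le-\mu YT$. Using also $Y\ge\mu$, we find for $\ell\ge\ell'$

$$e^{-\mu(\ell-\ell')}\le\frac{T(\ell)}{T(\ell')}\le\frac{Y(\ell')}\mu\,e^{-\mu(\ell-\ell')} .\tag{23}$$

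Let $u$ be the regular solution of $L_\mu u=0$ with $u(0)=1$. It is increasing. Put $W=1+\lambda\dot u/u\ge1$ and $n=\lambda/W$, so that $W(0)=1$ and $n(0)=0$. Using $\dot\lambda=\lambda\dot A/A-1$, we get

$$\dot W=\mu^2\lambda-\frac{W(W-1)}\lambda\le\mu^2\ell-\frac{W(W-1)}\ell,$$

$$\dot n=1-\mu^2n^2+n\frac{\dot\Pi}\Pi\le1-\mu^2n^2 .$$

When the last inequality on each line is replaced by an equality, the solutions with the same initial values are $\mu\ell\coth\mu\ell$ and $\mu^{-1}\tanh\mu\ell$. The differences $W-\mu\ell\coth\mu\ell$ and $n-\mu^{-1}\tanh\mu\ell$ vanish at the center and decrease wherever they are positive. Hence $\mu\lambda\coth\mu\ell\le W\le\mu\ell\coth\mu\ell$. Since $bY\le\mu\lambda\le\mu\ell$ and $1+\coth x=e^x/\sinh x$, we obtain

$$bY\frac{e^{\mu\ell}}{\sinh\mu\ell}\le W+bY\le\mu\ell\,\frac{e^{\mu\ell}}{\sinh\mu\ell}.\tag{24}$$

The constant Wronskian $A(\dot uh_\mu-u\dot h_\mu)$ equals $uT(W+bY)$. Evaluating it at $\ell'$, the Green function for $\ell\ge\ell'$ is

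$$\mathcal G_\mu(\ell,\ell')=\frac{H(\ell)}{(W+bY)(\ell')}\,\frac{T(\ell)}{T(\ell')} .$$

Equations (22)–(24) now give

$$1\le\frac{\mathcal G_\mu(\ell,\ell')}{H(\ell)\,e^{-\mu\ell}\,\sinh(\mu\ell')/(\mu\ell')}\le\frac{\ell'}{b(\ell')}\le1+z .\tag{25}$$

In words, the ratio of the massive to the massless propagator is at least its flat-space value at the same proper distances, and at most $1+z$ times that value.

We can now return to the nonlinear problem. Let $\varphi_\mu$ be the regular decaying solution of $L_\mu\varphi_\mu=j$ on the exact metric. By (25), outside the star it lies between $\Sigma Hf(\mu)e^{-\mu\ell}$ and $1+z$ times this value. For $\mu=0$ it equals $\Sigma H$ there, and the maximum principle gives $\varphi_\mu\le\varphi_{\mu=0}$.

Equations (14) and (15) imply $L_{\mu_+}\varphi\ge\sqrt{\alpha_-}\,j$ and $L_{\mu_-}\varphi\le\sqrt{\alpha_+}\,j$. We also have $\sqrt{\alpha_-}\,\varphi\le y\le\sqrt{\alpha_+}\,\varphi$. The maximum principle therefore gives $\alpha_-\varphi_{\mu_+}\le y\le\alpha_+\varphi_{\mu_-}$. Finally, (20) gives $MH\le w\le(E+3P)H$ in the exterior. Dividing, we find at every point outside the star

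$$\boxed{\ \alpha_-\,\frac{1-\Theta}{1+\Theta}\,f(\mu_+)\,e^{-\mu_+\ell}\ \le\ \frac{1-\gamma}{1+\gamma}\ \le\ \alpha_+\,\frac\Sigma M\,\min\Big\{1,\ (1+z)f(\mu_-)\,e^{-\mu_-\ell}\Big\}\ }\tag{26}$$

Here $\Sigma/M\le(1-\Theta)/(1+\Theta/3)$ by (20), and $\Sigma/M=(1-\Theta)/(1+\Theta)$ when $U=0$.

Equation (26) is a nonperturbative answer to the question raised in [4]. When the field is weak and $\alpha$ and $V_\varphi/\varphi$ hardly vary over its range, the two sides merge into the linear result [6,8]. When $U=0$ and $\omega$ is constant, they coincide at any compactness and give (5).

For the theory (3) the same exponent can be used on both sides. Equation (14) becomes

$$-\frac d{d\ell}(A\dot y)+\bar m^2A\,\frac{\Phi-1}{2\Phi^2}=\alpha j,\qquad\Phi=e^{2y}.\tag{27}$$

Since $(\Phi-1)/2\Phi^2\le y$ for $y\ge0$, we may take $\mu_+=\bar m$ in the lower bound.

For the upper bound consider $\xi=\frac12(\Phi-1)e^{\Phi-1}$. Its derivative $\xi_y=\Phi^2e^{\Phi-1}$ is increasing and at least 1, so $y\le\xi$. It also satisfies $\xi_y(\Phi-1)/2\Phi^2=\xi$. Equations (27) and (19) therefore give

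$$L_{\bar m}\xi=\alpha\,\xi_y\,j-\xi_{yy}A\dot y^2\le\alpha\,\Phi_1^2e^{\Phi_1-1}j .$$

By the maximum principle, $y\le\alpha\,\Phi_1^2e^{\Phi_1-1}\varphi_{\bar m}$. Dividing by $w\ge(E+P)H$, we arrive at the main result. For all $\omega>-3/2$, all $m\ge0$ and all points outside the star,

$$\boxed{\ \frac{1-\gamma}{1+\gamma}=\frac{\kappa(\ell)}{2\omega+3}\,\frac{1-\Theta}{1+\Theta}\,f(\bar m)\,e^{-\bar m\ell},\qquad1\le\kappa(\ell)\le C\ }\tag{28}$$

where

$$C=(1+z)\,\frac{1+\Theta}{1+\Theta/3}\,\Phi_1^2\,e^{\Phi_1-1},\qquad\Phi_1=(1+z)^{1/(\omega+2)} .\tag{29}$$

The lower bound is sharp, because $\kappa\equiv1$ when $m=0$. It shows that these stars have no nonlinear screening: however compact they are, only the pressure factor and the Yukawa factor can reduce $q$. We do not claim that $C$ is optimal.

For a weakly gravitating body, $C-1\simeq z+3z/(\omega+2)+2\Theta/3$. The Sun has $z\simeq1.1\times10^{-5}$ and $\Theta<10^{-5}$, so $C<1+10^{-4}$. This remains true as $\omega\to-3/2$, where the coupling diverges. For values typical of a neutron star, $z=0.5$ and $\Theta=0.25$, one finds $C<3.3$ for all $\omega\ge0$. These are bounds on the relative error, and they hold even where $1-\gamma$ is exponentially small.

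The use of proper distance is essential. Since $\ell=r+M\ln r+O(1)$ at large $r$, equation (28) shows that $q$ is of order $r^{-\bar mM}e^{-\bar mr}$. For $m>0$ the ratio of (4) to the exact value is therefore unbounded. Departures from a pure Yukawa falloff have also been studied by matched expansions and numerically in [19].

We finally apply these bounds to the solar system. We take $\omega$ constant and allow any single-well potential, with $\mu_\pm$ evaluated on the interval $1\le\Phi\le\Phi_1$ of (19). Nothing in the derivation of (26) and (28) was approximated. From here on we make the customary approximation of treating planets and light rays as test bodies, at leading order in the exterior field.

That field is weak, because $w+y$ is at most the surface redshift, about $2\times10^{-6}$. By (22) we may identify $b$, $\lambda$ and $\ell$ with $r$. We also neglect the scalar energy outside the Sun. There $2V\le\dot\varphi^2$ by (16), so

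$$\int_\ell^\infty A\left(\tfrac12\dot\varphi^2+V\right)d\ell\le\int_\ell^\infty A\dot\varphi^2\,d\ell\le\varphi Q\le yM\lesssim2\times10^{-6}M .$$

Planetary motion depends on the ratio $\chi=\dot y/\dot w$ of the scalar force to the tensor force. Beyond any exterior point, the maximum principle places $\varphi$ between the multiples of $h_{\mu_+}$ and $h_{\mu_-}$ that agree with it at that point. Comparing derivatives gives $1+\mu_-b\le-\lambda\dot\varphi/\varphi\le1+\mu_+\lambda$. At leading order this is

$$(1+\mu_-r)\,q\le\chi\le(1+\mu_+r)\,q .\tag{30}$$

Light rays are the same in $g$ and $g^*$. The Cassini experiment therefore does not measure the local ratio (7) at the impact parameter. It compares $M$ with the Keplerian mass $M(1+\chi)$ [9–11], which we evaluate at $a_E=1\,$AU as in [9]. The measured parameter thus obeys $(1+\gamma_{obs})(1+\chi)=2$. The result $\gamma_{obs}-1=(2.1\pm2.3)\times10^{-5}$ [20] gives $\chi<1.25\times10^{-5}$ at $2\sigma$. Using (26), (30) and $f\ge1$, we find

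$$2\omega+3\gtrsim8\times10^4\,(1+\mu_-a_E)\,e^{-\mu_+a_E}.\tag{31}$$

Setting $\mu_-=0$ is always allowed, and it gives the $2\sigma$ curve of [4] with $\bar m$ replaced by $\mu_+$. That curve is therefore a necessary condition for every single-well potential, however nonlinear. For example, $\omega=1$ requires $\sqrt{V_\varphi/\varphi}$ to reach about $10\,{\rm AU}^{-1}$ somewhere in the narrow interval $1\le\Phi\le1+4\times10^{-6}$.

A lower bound on the effective mass gives a second constraint. By (12) and (14), the Keplerian mass $M_K=K+\sqrt\alpha\,Q$ obeys $-\dot M_K\ge A\mu_-^2y$ outside the Sun. A nearly circular orbit of radius $a$ then has an additional perihelion advance $2\pi\delta$ per revolution, with

$$\delta=-\frac12\frac{d\ln M_K}{d\ln r}\ge\frac{(\mu_-a)^2q}{2(1+\chi)} .$$

For Mars, $a_M=1.52\,$AU and the measured additional precession is $-0.020\pm0.037$ mas per century [21]. Its mean motion is $6.9\times10^{10}$ mas per century, so $\delta<8\times10^{-13}$ at $2\sigma$. Since $Q$ is nonincreasing, the Cassini bound ensures $\chi\ll1$ at this orbit. Hence

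$$2\omega+3\gtrsim6\times10^{11}\,(\mu_-a_M)^2\,e^{-\mu_+a_M}.\tag{32}$$

We use this only for $\mu_-a_M\gtrsim10^{-2}$, where the post-Newtonian scalar contribution to $\delta$, of order $\chi M/a_M$, is negligible.

For the quadratic potential $\mu_\pm\simeq\bar m$. At $\bar m=1\,{\rm AU}^{-1}$, equation (32) gives $\omega\gtrsim10^{11}$, compared with $\omega\gtrsim10^4$ in [4]. In this special case (31) and (32) reduce to the familiar linear limits on a Yukawa force [9,12,22]. What is new is that they survive the nonlinearities of the solar field, and that they extend to all the potentials described by (15).

In conclusion, we have bounded the exact parameter $\gamma$ of massive BD theory from both sides, for static spherical stars with $0\le3p\le\rho$ and with no restriction on the scalar mass or the field strength. The weak-field Yukawa formula and the exact massless formula are limits of the single relation (28). The bounds (26) extend this to general ST theories with a single-well potential, and they give solar system constraints that depend on the potential only through its extreme effective masses over a known field range.

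It would be useful to relax the condition $3p\le\rho$, which may fail in the cores of the heaviest neutron stars. The scalar source then changes sign, and both (18) and the positivity of $\varphi$ would need replacements. Rotating sources and runaway potentials also lie outside the present argument.
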